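\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\inte}{\mathrm{int}}
\newcommand{\sphere}{\mathbb{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}

\title{A short construction of Ricci limit spaces with infinite holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(X,h)$ be a complete Riemannian manifold of dimension $n\geq 3$ with $\Ric_h>\lambda$. Zhou proved that $X$ can be approximated by $n$-rectifiable spaces which have holes in every open set, and which are limits of $(n+2)$-manifolds with $\Ric>\lambda$.

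We give a short, self-contained proof of this theorem. Each hole is made by one explicit conformal change, whose curvature is controlled by two quadratic polynomials. The $(n+2)$-manifolds are then written down as hypersurfaces in a product. No cone singularities or gluing theorems are used.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider a measured Gromov-Hausdorff limit of complete manifolds of a fixed dimension,
\begin{equation}\label{eqlimit}
(M_i,g_i,\nu_i,p_i)\stackrel{GH}{\longrightarrow}(Z,d,\nu,p),\qquad \Ric_{g_i}\geq\lambda,\qquad \nu_i=\frac{\Vol_{g_i}}{\Vol_{g_i}(B_1(p_i))}.
\end{equation}
A point of $Z$ is $k$-regular if all its tangent cones are isometric to $\R^k$. Cheeger-Colding \cite{cc1,cc3} showed that $(Z,d,\nu)$ is rectifiable, and Colding-Naber \cite[Theorem 1.18]{cn} showed that there is a single $k$ for which $\nu$-almost every point is $k$-regular. This $k$ is the rectifiable dimension of $Z$.

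If the sequence does not collapse, the regular points have an open neighborhood which is a topological manifold \cite{cc1}. Naber \cite[Open Problem 3.4]{naber} asked whether a collapsed limit must also be a manifold on an open set of full measure. This is true in rectifiable dimension $1$ by Honda \cite{honda}, and in dimension $2$ by Bru\`e-Deng \cite{bd}. Hupp-Naber-Wang \cite{hnw} gave the first counterexamples, in dimension $4$, by blowing up a dense set of points. Zhou \cite{zhou1} then gave counterexamples in every dimension $n\geq3$ by removing a dense family of balls.

The purpose of this paper is to give a simpler proof of Zhou's theorem. All manifolds are connected, and $\Ric>\lambda$ is a pointwise inequality.

\begin{thm}[{\cite[Theorem 1.1]{zhou1}}]\label{thmmain}
Suppose that $(X,h)$ is a smooth complete Riemannian manifold without boundary, of dimension $n\geq3$, and that $\Ric_h>\lambda$ for some $\lambda\in\R$. For every $\epsilon>0$ there is a metric space $(X_\epsilon,d_\epsilon)$ with the following properties.
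\begin{enumerate}[\rm (a).]
\item $d_{GH}(X,X_\epsilon)\leq\epsilon$.
\item $X_\epsilon$ is $n$-rectifiable.
\item $X_\epsilon$ is the Gromov-Hausdorff limit of complete $(n+2)$-manifolds $(M_i,g_i)$ without boundary, with $\Ric_{g_i}>\lambda$.
\item If $U\subset X_\epsilon$ is open and nonempty, then the images of $\pi_{n-1}(U)\to\pi_{n-1}(X_\epsilon)$ and $H_{n-1}(U;\Z)\to H_{n-1}(X_\epsilon;\Z)$ are infinitely generated. In particular, $U$ is not a topological manifold.
\end{enumerate}
\end{thm}

\begin{rmk}
We prove (b) in both of its usual senses. For any limit measure $\nu$, the rectifiable dimension of $(X_\epsilon,d_\epsilon,\nu)$ is $n$. Moreover, outside a $\nu$-null set of Hausdorff dimension zero, $X_\epsilon$ is a countable union of bi-Lipschitz copies of subsets of $\R^n$. In (d), the base point may be any point of $U$.
\end{rmk}

In \cite{zhou1}, a hole is made in two stages. First \cite[Lemma 5.1]{hnw} deforms the metric to an exact warped cone near a point. Then the tip is replaced by a doubly warped model, which is assembled from several pieces by Perelman's smoothing. Every new hole forces the $\sphere^2$-fibers to shrink, so the metric has to be smoothed again over all the earlier holes. The recent examples with fixed topology \cite{zhou2} rest on the same cone lemma and on a model of the same kind.

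Our proof differs in two ways. First, the induction runs on $n$-dimensional weighted manifolds with strictly convex boundary, and the weight stays positive up to the boundary. A new hole then has no effect on the earlier ones, and the fibers are added only afterwards. Second, a hole is given by a single formula on the original curved background. The curvature gained by this formula dominates all error terms, so the metric need not be put into a normal form first.

Several ideas come from earlier work. The scheme of repeated surgery with a small warped $\sphere^2$ is that of \cite{hnw,zhou1}, and the surgery is topologically that of Sha-Yang \cite{sy}. The passage from weighted manifolds to collapsing warped products is due to Lott \cite{lott}; see Ketterer \cite{ketterer} for spaces glued along boundaries. Reiser-Tripaldi \cite{rt} used a weight to pay for the negative curvature of a neck, in order to form connected sums. Their construction, which uses a gluing theorem, is the closest precedent for Lemma \ref{lmmpuncture}. Han-Sturm \cite{hs} made boundaries convex by a conformal change, with a change in the curvature bound. Our formula is a modification of the Riemannian Schwarzschild metric, and Lemma \ref{lmmcollapse} adapts the classical picture of ellipsoids flattening to a disc.

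Section \ref{secoutline} outlines the argument and Section \ref{secprelim} lists the standard facts we use. The hole is constructed in Section \ref{seclocal} and the manifolds $(M_i,g_i)$ in Section \ref{secconstruction}. Section \ref{secproof} completes the proof of Theorem \ref{thmmain}.

\section{Outline of the construction}\label{secoutline}

For a metric $g$ and a positive function $f$, write
$$\Ric_{g,f}=\Ric_g-2f^{-1}\nabla^2f .$$
This Bakry-\'Emery tensor is the horizontal Ricci curvature of $g+f^2g_{\sphere^2}$. It does not change when $f$ is multiplied by a constant. The construction has three steps.

\begin{enumerate}[(I).]
\item Near a given point, we change $g$ conformally so that the small spheres around the point pass through a neck and start to grow again. A simultaneous change of $f$ keeps $\Ric_{g,f}>\lambda$. Cutting just beyond the neck leaves a hole with strictly convex boundary.
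\item If $Y$ has strictly convex boundary and $\Ric_{g,f}>\lambda$, we replace $f$ by a function $w$ which vanishes like a square root at $\partial Y$. For small $\delta$, the hypersurface $\{|y|=\delta w(x)\}\subset Y\times\R^3$ is smooth, has $\Ric>\lambda$, and is close to $Y$.
\item Starting from $X$, we apply (I) once in each member of a countable base, at rapidly decreasing scales. We obtain $X=Y_0\supset Y_1\supset\cdots$ with increasing distance functions. Then $X_\epsilon=\bigcap Y_i$, and $M_i$ comes from applying (II) to $Y_i$.
\end{enumerate}

\section{Preliminary}\label{secprelim}

\subsection{Curvature formulas}
The following formulas can be found in \cite[1.159 and 9.106]{besse}. If $\hat g=e^{2u}g$ in dimension $n$, then
\begin{align}
\Ric_{\hat g}&=\Ric_g-(n-2)(\nabla^2u-du\otimes du)-\big(\Delta u+(n-2)|du|^2\big)g,\label{eqconfric}\\
\hat\nabla^2v&=\nabla^2v-du\otimes dv-dv\otimes du+\langle du,dv\rangle g.\label{eqconfhess}
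\end{align}
The Ricci tensor of $g+f^2g_{\sphere^2}$ has no mixed terms. It equals $\Ric_{g,f}$ on the base, and its value on a unit vector tangent to $\sphere^2$ is
\begin{equation}\label{eqvertical}
f^{-2}(1-|df|^2)-f^{-1}\Delta f .
\end{equation}

\subsection{Weighted manifolds with convex boundary}
Let $(Y,g)$ have compact boundary and let $t=d_g(\cdot,\partial Y)$. The boundary is \emph{strictly convex} if $\nabla^2t$ is negative definite on $T\partial Y$. One may replace $t$ here by any nonnegative defining function of $\partial Y$. In this case, retracting a thin collar onto its inner boundary along the normal geodesics does not increase lengths. So if $Y$ is complete, any two interior points are joined by a minimizing geodesic in $\inte(Y)$.

\begin{defn}
Fix $n\geq 3$ and $\lambda\in\R$. A triple $(Y,g,f)$ is \emph{admissible} if
\begin{itemize}
\item $(Y,g)$ is a smooth Riemannian $n$-manifold, complete in its length metric $d_g$, whose boundary is compact (possibly empty) and strictly convex;
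\item $f$ is smooth and positive on all of $Y$, and constant outside a compact set;
\item $\Ric_{g,f}>\lambda g$ on $Y$.
\end{itemize}
\end{defn}

\subsection{Limit measures}
We need two facts about a limit \eqref{eqlimit}, and only for the proof of (b). The Radon measure $\nu$ satisfies the Bishop-Gromov inequality, so it is doubling on bounded sets \cite[Theorem 1.10]{cc1}. Also, $\nu$-almost every point is $k$-regular for some $k$ \cite[Theorem 2.1]{cc1}.

\section{Construction of the local model}\label{seclocal}

\begin{lmm}[Puncture lemma]\label{lmmpuncture}
Let $(Y,g,f)$ be admissible, let $\mathcal O\subset\inte(Y)$ be open and nonempty, and let $\eta>0$. Then there are an open ball $B$ and a larger concentric closed ball $N\subset\mathcal O$, both in a normal coordinate neighborhood of their center, and an admissible triple $(Y\setminus B,\hat g,\hat f)$, such that:
\begin{enumerate}[\rm (i).]
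\item $\hat g\geq g$ on $Y\setminus B$, and $\hat g=g$ outside $N$;
\item $\diam_gN\leq\eta$, and $d_g\leq d_{\hat g}\leq d_g+\eta$ on $Y\setminus B$.
\end{enumerate}
\end{lmm}

\begin{proof}
Fix $p\in\mathcal O$ and write $r=d_g(p,\cdot)$ and $g^\perp=g-dr^2$. We will choose a small $r_0>0$, and then a small $\rho\in(0,r_0)$. Set $N=\{r\leq2r_0\}$. The constants $c,C$ and the $O$-terms below do not depend on $r_0$ or $\rho$.

\smallskip
\emph{Part 1: The formula.} Put
$$\kappa=\frac{n-2}{4},\qquad \sigma=\frac1{10n},\qquad F(s)=1+5ns-3s^2 .$$
The concave function $F$ is positive at $-\sigma$ and at $1$, hence on $[-\sigma,1]$. Take a smooth cutoff $0\leq\chi\leq1$ with $\chi=1$ on $[0,r_0]$ and $\chi=0$ on $[\frac32r_0,\infty)$, and let
$$s=1-\chi(r)\Big(1-\tanh\Big(\kappa\log\frac r\rho\Big)\Big).$$
There is a unique radius $a<\rho$ at which $s=-\sigma$. Let $B=\{r<a\}$, so that $-\sigma\leq s\leq1$ on $Y\setminus B$. Define
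\begin{equation}\label{eqmodel}
\hat g=e^{2u}g,\qquad \hat f=\varphi f,\qquad\text{where}\quad e^u=\Big(\frac2{1+s}\Big)^{1/\kappa},\quad \varphi=\frac{F(s)}{F(1)} .
\end{equation}
Then $1\leq e^u\leq\Lambda$ for a constant $\Lambda=\Lambda(n)$, and $(\hat g,\hat f)=(g,f)$ outside $N$. This gives (i) and the completeness of $\hat g$.

\smallskip
\emph{Part 2: Curvature.} First let $a\leq r\leq r_0$, and denote $r\frac{d}{dr}$ by a dot. Here
$$\dot s=\kappa(1-s^2)>0,\qquad \ddot s=-2\kappa s\dot s,\qquad 1+\dot u=s .$$
Since $1+s\geq1-\sigma$, we have $1-s=O(\dot s)$. Hence $\dot u$, $\dot\varphi$ and $e^{2u}-1$ are all $O(\dot s)$. The product rule and \eqref{eqconfhess} give
\begin{equation}\label{eqsplit}
\Ric_{\hat g,\hat f}=\Ric_{g,f}+Q+O(\dot s/r),\qquad Q:=\Ric_{\hat g}-\Ric_g-2\varphi^{-1}\hat\nabla^2\varphi ,
\end{equation}
because each remaining term is a product of $d\log f$ with $du$ or $d\log\varphi$.

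We have $\nabla^2r=r^{-1}g^\perp+O(r)$. So a function $v$ of $r$ satisfies
$$r^2\nabla^2v=(\ddot v-\dot v)\,dr^2+\dot v\,g^\perp+O(r^2|\dot v|).$$
Inserting this in \eqref{eqconfric} and \eqref{eqconfhess}, we find
\begin{align*}
r^2Q={}&\Big[-(n-1)\ddot u-2\,\frac{\ddot\varphi-(1+\dot u)\dot\varphi}{\varphi}\Big]dr^2\\
&+\Big[(n-2)\big(1-(1+\dot u)^2\big)-\ddot u-2(1+\dot u)\frac{\dot\varphi}{\varphi}\Big]g^\perp+O(r^2\dot s).
\end{align*}
Now substitute $1+\dot u=s$, $\ddot u=\dot s$ and $(n-2)(1-s^2)=4\dot s$, together with
$$\frac{\dot\varphi}{\varphi}=\dot s\,\frac{F'}{F},\qquad \frac{\ddot\varphi}{\varphi}=\kappa\dot s\,\frac{(1-s^2)F''-2sF'}{F}.$$
The result is $r^2Q=\dot sF^{-1}(P_1\,dr^2+P_2\,g^\perp)+O(r^2\dot s)$, where
\begin{align*}
P_1&=-(n-1)F+nsF'-\tfrac{n-2}{2}(1-s^2)F''=(2n-5)+5ns-(6n-3)s^2,\\
P_2&=3F-2sF'=3+5ns+3s^2 .
\end{align*}
Both polynomials are positive on $[-\sigma,1]$. Indeed $P_2\geq\frac52$ there, while $P_1$ is concave with $P_1(1)=n-2>0$ and $P_1(-\sigma)\geq\frac12-6n\sigma^2>0$. Thus \eqref{eqsplit} yields, for some $c>0$,
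$$\Ric_{\hat g,\hat f}-\lambda\hat g\ \geq\ \Ric_{g,f}-\lambda g+\dot s\Big(\frac c{r^2}-\frac Cr\Big)g .$$
If $r_0<c/C$, the right side is positive on $a\leq r\leq r_0$, whatever the value of $\rho$.

On the compact annulus $r_0\leq r\leq2r_0$, we have $s\to1$ smoothly as $\rho\to0$ with $r_0$ fixed. Hence $(\hat g,\hat f)\to(g,f)$ smoothly there, and $\Ric_{\hat g,\hat f}>\lambda\hat g$ holds everywhere once $\rho$ is small.

\smallskip
\emph{Part 3: The boundary and the distances.} The new boundary component has the defining function $r-a$. On its tangent spaces, \eqref{eqconfhess} gives
$$\hat\nabla^2r=\frac{1+\dot u}{a}\,g^\perp+O(a)=-\frac{\sigma}{a}\,g^\perp+O(a).$$
This is negative definite for small $\rho$. The old boundary is untouched, so the new triple is admissible.

For small $r_0$, any two points of $N\setminus B$ are joined in $N\setminus B$ by a path of $g$-length at most $12r_0$: go out radially, along $\partial N$, and back in. We require that $12\Lambda r_0\leq\eta$. Given a path in $Y$ with endpoints outside $B$, replace the part between its first and last points in $N$ by such a path. This proves $d_{\hat g}\leq d_g+\eta$. The rest of (ii) is clear.
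\end{proof}

\begin{rmk}
If $g$ is Euclidean and $\chi=1$, the choices $\kappa=\frac{n-2}2$ and $F(s)=s$ in \eqref{eqmodel} give the Schwarzschild metric and its static potential. Halving $\kappa$ produces strictly positive curvature. The extra terms in $F$ let us continue past the neck $s=0$.
\end{rmk}

\section{Construction of \texorpdfstring{$(M_i,g_i)$}{the manifolds}}\label{secconstruction}

\subsection{Collapsing lemma}

\begin{lmm}\label{lmmcollapse}
Let $(Y,g,f)$ be admissible, with $\partial Y\neq\emptyset$. Then $(Y,d_g)$ is a Gromov-Hausdorff limit of complete $(n+2)$-manifolds without boundary which satisfy $\Ric>\lambda$.
\end{lmm}

\begin{proof}
\emph{Part 1: A weight vanishing on the boundary.} Let $t=d_g(\cdot,\partial Y)$. Choose a smooth function $q$ which equals $t-t^2$ near $\partial Y$, is positive on $\inte(Y)$, and equals $1$ outside a compact set. By strict convexity, $\nabla^2q\leq-cg$ on a compact collar $\mathcal C$ of $\partial Y$, for some $c>0$. Put $b=\sqrt q$. After shrinking $\mathcal C$, we have
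$$\Ric_{g,b}\geq\Ric_g-q^{-1}\nabla^2q\geq\Ric_g+cq^{-1}g>\lambda g\qquad\text{on }\mathcal C\setminus\partial Y .$$
Multiply $f$ by a small constant so that $b\geq3f$ outside $\mathcal C$. Take a smooth concave function $\theta$ on $[0,\infty)$ with $\theta(\tau)=\tau$ near $0$ and $\theta=1$ on $[2,\infty)$, and set
$$w=f\,\theta(\tau),\qquad \tau=b/f .$$
Then $w=b$ near $\partial Y$ and $w=f$ outside $\mathcal C$. The functions $\alpha=\theta-\tau\theta'$ and $\beta=\theta'$ are nonnegative, and on $\inte(Y)$
$$w=\alpha f+\beta b,\qquad \nabla^2w=\alpha\nabla^2f+\beta\nabla^2b+f\theta''\,d\tau\otimes d\tau\leq\alpha\nabla^2f+\beta\nabla^2b .$$
So on $\mathcal C\setminus\partial Y$ the tensor $\Ric_{g,w}$ is bounded below by a convex combination of $\Ric_{g,f}$ and $\Ric_{g,b}$. Therefore
\begin{equation}\label{eqw}
\Ric_{g,w}>\lambda g\qquad\text{on }\inte(Y).
\end{equation}

For $\delta>0$, give the metric induced by $g+g_{\R^3}$ to
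$$M_\delta=\{(x,y)\in Y\times\R^3:\ |y|=\delta w(x)\}.$$
Near $\partial Y\times\{0\}$, this set is the smooth graph $q=\delta^{-2}|y|^2$ over an open subset of $\partial Y\times\R^3$. Hence $M_\delta$ is a smooth connected $(n+2)$-manifold without boundary. It is complete because it is closed in $Y\times\R^3$.

\smallskip
\emph{Part 2: Curvature.} Near $\partial Y$, the hypersurface $M_\delta$ is the zero set of $\Phi=|y|^2-\delta^2q$. Along it,
$$\nabla^2\Phi\geq c\delta^2g+2g_{\R^3},\qquad |d\Phi|^2=\delta^2(4q+\delta^2|dq|^2).$$
Its second fundamental form is the restriction of $\nabla^2\Phi/|d\Phi|$. If $c\delta^2\leq2$, all principal curvatures $k_j$ are therefore at least $c\delta^2/|d\Phi|$. Since each tangent space meets $\R^3$ in dimension at least two, at least two of the $k_j$ are at least $2/|d\Phi|$. Thus $k_j\sum_{l\neq j}k_l\geq2c\delta^2/|d\Phi|^2$ for every $j$, and the Gauss equation gives
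$$\Ric_{M_\delta}\geq-C+\frac{2c}{4q+\delta^2|dq|^2},$$
where $C$ depends only on the curvature of $g$ on $\mathcal C$. So there is $t_1>0$ such that $\Ric_{M_\delta}>\lambda$ over $\{t\leq t_1\}$ for all small $\delta$.

Over $\{t\geq t_1\}$, the map $(x,\omega)\mapsto(x,\delta w(x)\omega)$ identifies the metric with
$$(g+\delta^2dw^2)+\delta^2w^2g_{\sphere^2}.$$
On compact subsets, as $\delta\to0$, the horizontal Ricci tensor converges uniformly to $\Ric_{g,w}$, and the vertical curvature \eqref{eqvertical} tends uniformly to $+\infty$. Outside a compact set $K\subset Y$ the function $w$ is constant, so these curvatures are exactly $\Ric_{g,w}$ and $(\delta w)^{-2}$. By \eqref{eqw}, $\Ric_{M_\delta}>\lambda$ everywhere for small $\delta$.

\smallskip
\emph{Part 3: Distances.} The projection $M_\delta\to Y$ is onto and $1$-Lipschitz, and its fibers have diameter at most $\pi\delta\sup w$. Join two points of $\inte(Y)$ by a unit speed minimizing geodesic $\gamma$ in $\inte(Y)$. The function $w\circ\gamma$ can vary only between the first and last visits of $\gamma$ to $K$, that is, on an interval of length at most $\diam K$. There it is bounded, and by \eqref{eqw} its second derivative is bounded above, both independently of $\gamma$. Up to a bounded quadratic polynomial it is thus a bounded concave function, so its total variation is at most a constant $V$ independent of $\gamma$.

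For fixed $\omega\in\sphere^2$, the lift $(\gamma,\delta w(\gamma)\omega)$ is therefore longer than $\gamma$ by at most $\delta V$. The points over $\inte(Y)$ are dense in $M_\delta$, so the projection changes all distances by at most $\delta(V+\pi\sup w)$. Hence $d_{GH}(M_\delta,Y)\to0$.
\end{proof}

\subsection{Induction process}
Let $(X,h)$ be as in Theorem \ref{thmmain}. We may assume that $\epsilon\leq1$. Fix a countable base $\mathcal O_1,\mathcal O_2,\dots$ of the topology of $X$, and start with the admissible triple $(Y_0,h_0,f_0)=(X,h,1)$.

Given $(Y_{i-1},h_{i-1},f_{i-1})$, apply Lemma \ref{lmmpuncture} with $\eta=4^{-i}\epsilon$ and $\mathcal O=\mathcal O_i\cap\inte(Y_{i-1})$. If this set is empty, use $\mathcal O=\inte(Y_{i-1})$ instead. We obtain balls $B_i\subset N_i$ and an admissible triple $(Y_i,h_i,f_i)$ with $Y_i=Y_{i-1}\setminus B_i$. Write $d_i=d_{h_i}$ and $S_i=\partial B_i$.

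The closed balls $\bar B_i$ are pairwise disjoint, so the closed set
$$X_\epsilon=\bigcap_iY_i=X\setminus\bigcup_iB_i$$
contains every sphere $S_i$. By Lemma \ref{lmmpuncture}(ii), the $d_i$ increase on $X_\epsilon$ to a metric $d_\epsilon$ with
\begin{equation}\label{eqdist}
d_i\leq d_\epsilon\leq d_i+\tfrac13\,4^{-i}\epsilon .
\end{equation}
Finally, for $i\geq1$, Lemma \ref{lmmcollapse} gives a complete $(n+2)$-manifold $(M_i,g_i)$ without boundary such that $\Ric_{g_i}>\lambda$ and $d_{GH}(M_i,Y_i)\leq4^{-i}$.

\begin{prop}\label{proplimit}
For all $i\geq0$ we have $d_{GH}(X_\epsilon,Y_i)\leq4^{-i}\epsilon$, and the inclusion $X_\epsilon\subset Y_i$ is a $4^{-i}\epsilon$-Gromov-Hausdorff approximation. Moreover, $(X_\epsilon,d_\epsilon)$ is a proper length space, and its topology is the one inherited from $X$.
\end{prop}

\begin{proof}
A point of $Y_i\setminus X_\epsilon$ lies in some $B_j$ with $j>i$. Its $d_i$-distance to $S_j\subset X_\epsilon$ is at most $\diam_{h_{j-1}}N_j\leq4^{-i-1}\epsilon$. Together with \eqref{eqdist}, this proves the first statement.

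The function $d_\epsilon$ is a uniform limit of the $d_i$, so it is continuous for the topology of $X$. As $d_\epsilon\geq d_0$, the two topologies agree, and closed $d_\epsilon$-balls are compact. A complete Gromov-Hausdorff limit of length spaces is a length space \cite[Theorem 7.5.1]{bbi}.
\end{proof}

\section{Proof of Theorem \ref{thmmain}}\label{secproof}

Properties (a) and (c) follow at once from Proposition \ref{proplimit} and the choice of $M_i$.

\begin{proof}[Proof of {\rm (d)}]
We first show that the classes $[S_j]\in H_{n-1}(X_\epsilon;\Z)$ are linearly independent. Suppose that $\sum_{j=1}^ma_j[S_j]=0$. Let $P=\{p_1,\dots,p_{m+1}\}$ consist of the centers of $B_1,\dots,B_{m+1}$. Since $X_\epsilon\subset X\setminus P$, the relation also holds in $X\setminus P$. In the exact sequence
$$H_n(X)\longrightarrow H_n(X,X\setminus P)\cong\Z^{m+1}\longrightarrow H_{n-1}(X\setminus P),$$
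the $j$-th generator of $\Z^{m+1}$ is sent to $[S_j]$. Hence $(a_1,\dots,a_m,0)$ is the image of a class in $H_n(X)$. For a connected $n$-manifold, the map $H_n(X)\to H_n(X,X\setminus\{p_{m+1}\})$ is injective \cite[Theorem 3.26 and Proposition 3.29]{hatcher}. So this class is zero, and all $a_j$ vanish.

Now let $U\subset X_\epsilon$ be open and $x\in U$. Choose an open $d_\epsilon$-ball $U'\subset U$ centered at $x$. It is path connected, and $U'=\mathcal O\cap X_\epsilon$ for an open set $\mathcal O\subset X$. There are infinitely many $i$ with $x\in\mathcal O_i\subset\mathcal O$. For each of them $\mathcal O_i$ meets $Y_{i-1}$, hence also $\inte(Y_{i-1})$, and so $S_i\subset U'$ by construction. Thus the image of $H_{n-1}(U;\Z)$ has infinite rank.

Joining these spheres to $x$ by paths in $U'$ gives elements of $\pi_{n-1}(U,x)$. Their images in $\pi_{n-1}(X_\epsilon,x)$ are sent to the independent classes $[S_i]$ by the Hurewicz map. So the image of $\pi_{n-1}(U,x)$ is infinitely generated as well. In particular, no nonempty open subset of $X_\epsilon$ is contractible, and none is a manifold.
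\end{proof}

\begin{proof}[Proof of {\rm (b)}]
Let $\nu$ be the limit measure of any convergent subsequence as in \eqref{eqlimit}. Define
$$E_j=\{x\in X_\epsilon:\ d_{j-1}(x,N_j)<2^{-j}\},\qquad K_i=X_\epsilon\setminus\bigcup_{j>i}E_j,\qquad E=X_\epsilon\setminus\bigcup_iK_i .$$
Thus $E$ consists of the points which lie in infinitely many $E_j$.

By \eqref{eqdist}, the $d_\epsilon$-diameter of $E_j$ is at most $4\cdot2^{-j}$, so $E$ has Hausdorff dimension zero. It is also $\nu$-null. Indeed, let $x$ range over a bounded set and let $r$ be small. Take $y$ with $d_\epsilon(x,y)=2r$. Then $B_r(y)\subset B_{3r}(x)\setminus B_r(x)$, and doubling gives $\nu(B_r(y))\geq c\,\nu(B_r(x))$. Iterating $\nu(B_{3r}(x))\geq(1+c)\nu(B_r(x))$, we get $\nu(B_r(x))\leq Cr^\alpha$ for some $\alpha>0$. The Borel-Cantelli lemma now gives $\nu(E)=0$.

Let $x\in K_i$ and $k\geq i$. For $i<j\leq k$, the open $d_{j-1}$-ball of radius $2^{-k}$ about $x$ misses $N_j$, so the $j$-th surgery does not change it. Consequently
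\begin{equation}\label{eqballs}
B^{d_k}_{2^{-k}}(x)=B^{d_i}_{2^{-k}}(x),\quad\text{and on this ball $h_k=h_i$ and $d_k(x,\cdot)=d_i(x,\cdot)$.}
\end{equation}
We draw two conclusions.

First, let $y\in X_\epsilon$. If $2^{-k-1}\leq d_i(x,y)<2^{-k}$ for some $k\geq i$, then \eqref{eqdist} and \eqref{eqballs} give
$$d_\epsilon(x,y)\leq d_i(x,y)+4^{-k}\leq3d_i(x,y).$$
If $d_i(x,y)\geq2^{-i}$, the bound $d_\epsilon(x,y)\leq3d_i(x,y)$ follows from \eqref{eqdist} alone. So $(K_i,d_\epsilon)$ is bi-Lipschitz to a subset of the smooth $n$-manifold $Y_i$. It follows that $X_\epsilon\setminus E$ is a countable union of bi-Lipschitz copies of subsets of $\R^n$.

Second, given a small $r>0$, choose $k$ with $3^{-k-1}<r\leq3^{-k}$, and multiply all distances by $r^{-1}$. By Proposition \ref{proplimit}, the pointed spaces $(X_\epsilon,x)$ and $(Y_k,x)$ are now $3(3/4)^k$-close. By \eqref{eqballs}, $Y_k$ and $Y_i$ agree on the ball of radius $(3/2)^k$ about $x$. Letting $r\to0$, we see that $X_\epsilon$ and $Y_i$ have the same tangent cone at $x$, which is $\R^n$ or a closed half-space. Hence every regular point outside $E$ is $n$-regular. Since $\nu$-almost every point is regular and $\nu(E)=0$, the rectifiable dimension of $X_\epsilon$ is $n$. This proves (b), and with it Theorem \ref{thmmain}.
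\end{proof}

\end{document}
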